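\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbT}{\mathbb T}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Unitary Almost Mathieu Operator]{An Elementary Proof of the Phase Diagram of the Unitary Almost Mathieu Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cedzich, Fillman, and Ong on the spectrum and spectral type of the unitary almost Mathieu operator. One interpolation inequality yields both localization and the value of the Lyapunov exponent almost everywhere on the spectrum. At critical coupling, self-duality becomes an exact identity between Schur functions at two reflection-symmetric phases, and integrating this identity over the spectrum shows that the spectrum has measure zero for every irrational frequency. The proof uses no global theory, continuity of the Lyapunov exponent, KAM scheme, large deviation estimate, or subordinacy theory.
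\end{abstract}

\maketitle

\section{Introduction}

Quantum walks are unitary counterparts of discrete Schr\"odinger operators, and in one dimension they are CMV matrices \cite{CGMV}. A planar walk in a constant magnetic field leads to a quasiperiodic walk on the line, the unitary almost Mathieu operator. Fillman, Ong, and Zhang \cite{FOZ} analyzed one critical instance of it. Cedzich, Fillman, and Ong \cite{CFO} introduced two coupling constants and established a transition from absolutely continuous to pure point spectrum, with singular continuous Cantor spectrum of measure zero on the critical line.

Their proof rests on several deep theories. The Lyapunov exponent comes from Avila's global theory \cite{Av15}. Zero measure comes from monotonic cocycles \cite{AK} and a KAM scheme for Liouville frequencies \cite{AFK}. Localization comes from the method of Bourgain and Goldstein \cite{BG,WD}. Subordinacy theory, the Last--Simon theorem, and a sharp Gordon lemma enter as well. Yang \cite{Y1,Y2} has since proved arithmetic localization by Jitomirskaya's interpolation method \cite{J99}, with the Lyapunov exponent of \cite{CFO} as an input. For the self-adjoint extended Harper model, Becker, Jitomirskaya, and Krasovsky \cite{BJK} obtain zero measure, and dimension bounds too, by passing to singular Jacobi matrices and constructing covers of the spectrum.

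The purpose of this paper is to prove the whole theorem of \cite{CFO} directly. There are two main ingredients.

The first is Lagrange interpolation, in the spirit of \cite{J99} but applied to the entire transfer matrix. The one-step matrices are symmetric, so the required evenness in the phase is just transposition, and no determinants or finite-volume Green functions appear. The same inequality computes the Lyapunov exponent almost everywhere on the spectrum, which is all we need from global theory. A related link between zeros of determinants and Avila's acceleration is due to Han and Schlag \cite{HS}.

The second is an identity at critical coupling. It says that four explicit angles, built from Schur functions at two symmetric phases, add up to $\pi$. Kotani's argument shows that each angle has integral zero over the spectrum, so the spectrum is a null set. Comparing traces on even and odd subspaces goes back to Avron, van Mouche, and Simon \cite{AvMS}. Gorodetski and Kleptsyn \cite{GK} recently used such reflected traces to compute the moments of Lebesgue measure on the almost Mathieu spectrum, and they are also known as unbounded traces on the rotation algebra \cite{Wa}. We have not seen them combined with Kotani's argument to prove zero measure.

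The remaining steps adapt known short arguments, which we credit and prove where they occur. Section~\ref{s:model} states the theorem. Section~\ref{s:cocycle} treats the cocycle and Section~\ref{s:dual} treats duality. Sections~\ref{s:cont}--\ref{s:loc} contain the spectral consequences.

\section{Model and Results}\label{s:model}

\subsection{Setting}

Write $\bbT=\mathbb R/\bbZ$ and $\lambda'=\sqrt{1-\lambda^2}$, and let $\delta_n^\pm$ be the standard basis of $\ell^2(\bbZ)\otimes\bbC^2$. For $\lambda_1,\lambda_2\in[0,1]$ and $\Phi,\theta\in\bbT$, the operator is $W=SQ$. Here $S\delta_n^\pm=\lambda_1\delta^\pm_{n\pm1}\pm\lambda_1'\delta_n^\mp$, and $Q$ acts at position $n$ by
\[
\begin{bmatrix}\lambda_2\cos\theta_n+i\lambda_2'&-\lambda_2\sin\theta_n\\ \lambda_2\sin\theta_n&\lambda_2\cos\theta_n-i\lambda_2'\end{bmatrix},\qquad \theta_n=2\pi(\theta+n\Phi).
\]
For irrational $\Phi$, minimality shows that the spectrum is a set $\Sigma\subseteq\partial\bbD$ independent of $\theta$.

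\subsection{Results}

\begin{theorem}\label{t:main}
Let $\lambda_1,\lambda_2\in[0,1]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\lambda_1>\lambda_2$, then $W$ is purely absolutely continuous for a.e.\ $\Phi$ and $\theta$.
\item If $\lambda_1<\lambda_2$, then $W$ is pure point for a.e.\ $\Phi$ and $\theta$.
\item If $0<\lambda_1<\lambda_2$, then $W$ is purely singular continuous for a dense $G_\delta$ set of $\Phi$ and all $\theta$.
\item If $\lambda_1=\lambda_2>0$ and $\Phi$ is irrational, then $\Sigma$ is a Cantor set of Lebesgue measure zero.
\item If $\lambda_1=\lambda_2>0$, $\Phi$ is irrational, and $2\theta-\frac12\notin\bbZ+\Phi\bbZ$, then $W$ is purely singular continuous.
\item If $\lambda_1=0$, then $W$ is always pure point, and $\Sigma=\{z\in\partial\bbD:|\Re z|\le\lambda_2\}$ for irrational $\Phi$.
\item If $\lambda_2=0<\lambda_1$, then $W$ is always purely absolutely continuous, with spectrum $\{z\in\partial\bbD:|\Re z|\le\lambda_1\}$.
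\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.2]{CFO}. Our part (e) contains parts (e) and (f) of that theorem; for $\lambda_1=\lambda_2=1$ it improves almost every phase to all but countably many. The condition $\lambda_1>0$ in (c) is left implicit in \cite{CFO} and is necessary by (f). We do not reprove the supplementary results of \cite{CFO}, such as the Lyapunov exponent at \emph{every} point of $\Sigma$ or an explicit Liouville condition in (c).
\end{remark}

\subsection{CMV form}

Put $x=\theta-\frac14$, $(u\psi)_n=\psi_{n-1}$, and $(v\psi)_n=e^{2\pi i(x+n\Phi)}\psi_n$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Factor $W=(S\sigma_1)(\sigma_1Q)$ and substitute $i^n\psi_n$ for $\psi_n$. Then $W$ becomes $W_x=JU$, where
\begin{equation}\label{e:JU}
\begin{aligned}
J=J_{\lambda_1}&=-\lambda_1'\sigma_3+\lambda_1(\Im u\,\sigma_1+\Re u\,\sigma_2),\\
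U=U_{\lambda_2}&=\lambda_2'\sigma_2+\lambda_2(\Re v\,\sigma_3-\Im v\,\sigma_1).
\end{aligned}
\end{equation}
Both factors are self-adjoint involutions, so $JW_xJ=UJ=W_x^{-1}$. The reflection $(R\psi)_n=\sigma_1\psi_{-n}$ carries $J,U$ at phase $x$ to $-J,-U$ at phase $-x$. Thus $RW_xR=W_{-x}$; compare \cite{CF}.

Relabel $\delta_n^+,\delta_n^-$ as the \emph{sites} $\delta_{2n},\delta_{2n+1}$. Then $U=\bigoplus\Theta_{2n}$ and $J=\bigoplus\Theta_{2n+1}$, where $\Theta_m$ acts on sites $m,m+1$ and
\[
\Theta_m=\begin{bmatrix}\alpha_m&\rho_m\\ \bar\rho_m&-\alpha_m\end{bmatrix},\qquad
\begin{aligned}
\alpha_{2n}&=\lambda_2\cos2\pi(x+n\Phi),&\rho_{2n}&=-\lambda_2\sin2\pi(x+n\Phi)-i\lambda_2',\\
\alpha_{2n+1}&=\lambda_1',&\rho_{2n+1}&=i\lambda_1.
\end{aligned}
\]

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(f), (g)}]
If $\lambda_1=0$, then $W_x$ is a direct sum of $2\times2$ unitaries with determinant $1$ and traces $-2\lambda_2\cos2\pi(x+n\Phi)$. If $\lambda_2=0$, the Fourier transform turns $W_x$ into multiplication by an analytic unitary matrix with determinant $1$ and trace $2\lambda_1\cos k$. Both claims follow.
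\end{proof}

From now on $\lambda_1,\lambda_2>0$. Except in Proposition~\ref{p:baire}, $\Phi$ is irrational; we fix a real representative of it.

\subsection{Standard tools}

Besides Bernstein's inequality and classical facts about boundary values in the disc, we use the following.

\begin{enumerate}[label={\rm(T\arabic*)}]
\item \emph{Uniform upper bound} \cite{Fu}. Let $A$ be a continuous matrix function on $\bbT$, put $A_n(x)=A(x+(n-1)\Phi)\cdots A(x)$, and suppose $\ell=\inf_n\frac1n\int\log\|A_n\|\,dx$ is finite. Then $\max_x\|A_n(x)\|\le e^{(\ell+o(1))n}$. (For noninvertible $A$, apply the subadditive statement to $\max\{\log\|A_n\|,-Cn\}$.)
\item \emph{Schnol's theorem} \cite{DFLY}. If no $\rho_m$ vanishes, the spectral measures of $W_x$ are carried by those $z$ for which $W_x\psi=z\psi$ has a nonzero polynomially bounded solution.
\item \emph{Koksma and Denjoy--Koksma} \cite{KN,He79}. Say that $x_1,\dots,x_N\in\bbT$ have discrepancy at most $D$ if every arc $I$ contains $N|I|$ of them up to an error $D$. Then $|\sum\phi(x_j)-N\int\phi|\le D\operatorname{Var}\phi$. If $q$ is a continued fraction denominator of $\Phi$, then $q$ consecutive points of an orbit have discrepancy at most $2$ and mutual distances at least $1/(2q)$.
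\end{enumerate}

\section{The Cocycle and Its Lyapunov Exponent}\label{s:cocycle}

\subsection{Transfer matrices}

Let $z=\zeta^2\ne0$; the choice of root will not matter. With $\varphi=\zeta J\psi$, the equation $W_x\psi=z\psi$ reads $\psi=\zeta U\varphi$. Let $Y_m=(a_m,b_m)^\top$ be $(\psi_m,\varphi_m)^\top$ for even $m$ and $(\varphi_m,\psi_m)^\top$ for odd $m$. The equations become
\begin{equation}\label{e:block}
(a_m,b_{m+1})^\top=\zeta\,\Theta_m(b_m,a_{m+1})^\top,\qquad m\in\bbZ.
\end{equation}
Even when $\rho_m=0$, they imply
\begin{equation}\label{e:T}
T(\alpha_m)Y_m=\rho_mY_{m+1},\quad \adj T(\alpha_m)Y_{m+1}=\bar\rho_mY_m,\qquad
T(\alpha)=\begin{bmatrix}\zeta^{-1}&-\alpha\\-\alpha&\zeta\end{bmatrix},
\end{equation}
where $\adj$ is the adjugate. Jensen's formula gives $\int\log|\rho_0\rho_1|\,dx=\log\omega$ with $\omega=\lambda_1(1+\lambda_2')/2$. Define
\[
B(x)=\omega^{-1}T(\lambda_1')T(\lambda_2\cos2\pi x),\qquad
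\pi_n(x)=\omega^{-n}\rho_0\cdots\rho_{2n-1},\qquad
\lambda_0=\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')}.
\]
Let $B_n$ be the iterates of $B$, and put $L(z)=\inf_n\frac1n\int\log\|B_n\|\,dx$ for $z\in\partial\bbD$. Then $\det B_n=|\pi_n|^2$. By (T1), uniformly in $x$,
\begin{equation}\label{e:upper}
\|B_n(x)\|\le e^{(L+o(1))n},\qquad |\pi_n(x)|\le e^{o(n)}.
\end{equation}
The matrix $B_n$ is a trigonometric polynomial of degree at most $n$ in $x$. The coefficient of $e^{\pm2\pi ix}$ in $B$ is
\begin{equation}\label{e:top}
B_\infty=\frac{\lambda_2}{2\omega}\begin{bmatrix}\lambda_1'&-\zeta^{-1}\\-\zeta&\lambda_1'\end{bmatrix}.
\end{equation}
For $|z|=1$ it is Hermitian, with eigenvalues $\lambda_0$ and $-\lambda_0(1-\lambda_1')/(1+\lambda_1')$.

\begin{lemma}\label{l:basic}
Let $|z|=1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $L\ge\max\{0,\log\lambda_0\}$, and $\max_x\|B_n(x)\|\ge e^{Ln}$.
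\item $\|B_n(x^*)\|\le C\|B_n(x)\|$, where $x^*=-x-(n-1)\Phi$.
\item Let $Y$ solve \eqref{e:block}, and put $y_k=Y_{2k}$. If $d\ge0$ and $j+d\le k\le j+n-d$, then
\[
\|B_n(x+j\Phi)\|\,\|y_k\|\le e^{L(n-d)+o(n)}\bigl(\|y_j\|+\|y_{j+n}\|\bigr),
\]
where the error term depends only on $n$, $z$, $\Phi$, and the couplings.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|B_n\|\ge|\pi_n|$, so $L\ge0$. The top Fourier coefficient of $B_n$ has norm $\lambda_0^n$, so \eqref{e:upper} gives $L\ge\log\lambda_0$; this is Herman's bound \cite{He83}. The last claim follows from the definition of $L$.

(b) Every $T(\alpha)$ is symmetric and the cosine is even, so $B_n(x)^\top=T(\lambda_1')^{-1}B_n(x^*)T(\lambda_1')$.

(c) For $2\times2$ matrices $A,A'$ and a vector $y$,
\[
\|AA'\|\,\|y\|\le\|Ay\|\,\|A'\|+\|A\|\,\|(\adj A')y\|.
\]
To see this, take $\|y\|=1$ and decompose $A'w$ along $y$ and $y^\perp$. The second component has length $|\det(y,A'w)|=|\det((\adj A')y,w)|$. Now split $B_n(x+j\Phi)$ at $k$ and use \eqref{e:T} and \eqref{e:upper}.
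\end{proof}

\subsection{Schur functions}

We recall the Schur algorithm in this notation; see \cite{OPUC}. Let $|z|<1$. On the sites $k\ge m$, put $K=\Theta_m\oplus\Theta_{m+2}\oplus\cdots$ and $K^\circ=0\oplus\Theta_{m+1}\oplus\Theta_{m+3}\oplus\cdots$. The equations \eqref{e:block} with index at least $m$ say that $\xi=(b_m,a_{m+1},b_{m+2},\dots)$ satisfies $\xi=b_m\delta_m+zK^\circ K\xi$, and that the remaining unknowns form $\zeta K\xi$. Hence each value of $b_m$ gives exactly one $\ell^2$ solution, and
\begin{equation}\label{e:f}
a_m=\zeta f_mb_m,\qquad f_m=f_m(x,z):=\langle\delta_m,K(1-zK^\circ K)^{-1}\delta_m\rangle.
\end{equation}
Taking squared norms in \eqref{e:block} and summing gives
\begin{equation}\label{e:flux}
|b_m|^2-|a_m|^2=(1-|z|)\sum_{k\ge m}\bigl(|b_k|^2+|a_{k+1}|^2\bigr).
\end{equation}
So $|f_m|\le1$ by the maximum principle. In the same way, $\ell^2$ solutions of the equations with index less than $m$ satisfy $b_m=\zeta g_ma_m$, with $g_m$ analytic and $|g_m|\le1$. Substitution into \eqref{e:block} yields
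\begin{gather}
f_m=\frac{\alpha_m+zf_{m+1}}{1+\alpha_mzf_{m+1}},\qquad g_{m+1}=\frac{zg_m-\alpha_m}{1-\alpha_mzg_m},\label{e:schur}\\
1-|f_m|^2=\frac{|\rho_m|^2(1-|zf_{m+1}|^2)}{|1+\alpha_mzf_{m+1}|^2}.\label{e:defect}
\end{gather}
The recursions determine the Taylor coefficients of $f_m$ and $g_m$. These are therefore real, and
\begin{equation}\label{e:fg}
g_m(x,z)=-f_{1-m}(-x,z).
\end{equation}
Applying the two half-line relations to $\psi=\delta_m+zUJ\psi$ gives $\psi_m=1+zf_mg_m\psi_m$. Thus the spectral measure $\mu_m$ of $\delta_m$ has Poisson integral
\begin{equation}\label{e:poisson}
\int\Re\frac{w+z}{w-z}\,d\mu_m(w)=\Re\frac{1+zf_mg_m}{1-zf_mg_m}.
\end{equation}
Finally, put $h_n=\omega^{-n}\prod_{m=0}^{2n-1}(1+\alpha_mzf_{m+1})$. By \eqref{e:schur},
\begin{equation}\label{e:h}
z^n\adj B_n\begin{bmatrix}\zeta f_{2n}\\1\end{bmatrix}=h_n\begin{bmatrix}\zeta f_0\\1\end{bmatrix},\qquad\text{so}\quad|h_n|\le\sqrt2\,\|B_n\|.
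\end{equation}
On $\partial\bbD$ we use radial boundary values, and $|dz|$ denotes normalized arc length.

\begin{lemma}\label{l:mean}
For any sequence of phases $x_n$, both $\frac1n\log|h_n(x_n,\cdot)|$ and $\frac1n\log\|B_n(x_n,\cdot)\|$ converge to $L$ in $L^1(\partial\bbD)$.
\end{lemma}

\begin{proof}
Each factor $1+\alpha_mzf_{m+1}$ has positive real part in $\bbD$, hence is outer, and equals $1$ at the origin. So $\int\log|h_n|\,|dz|=-n\log\omega$. The same holds if we run \eqref{e:schur} backwards from the value $f_{2n}=0$, and then \eqref{e:h} shows that $h_n=z^n(B_n)_{11}$. On the circle, $B_n$ has the form $\left[\begin{smallmatrix}s&t\\ \bar t&\bar s\end{smallmatrix}\right]$ with $|t|\le|s|$, so $\|B_n\|\le2|(B_n)_{11}|$. It follows that $\int L\,|dz|\le-\log\omega$.

Let $u_n$ be either sequence in the statement. It is uniformly bounded above, and $\limsup u_n\le L$ by \eqref{e:upper} and \eqref{e:h}. Hence $\int(u_n-L)^+\to0$. Also $\int u_n\ge-\log\omega-o(1)\ge\int L-o(1)$, so $\int(u_n-L)^-\to0$.
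\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{l:interp}
Let $x_1,\dots,x_N\in\bbT$ have discrepancy at most $D$ and mutual distances at least $s\in(0,1)$. Every matrix trigonometric polynomial $P$ of degree less than $N/2$ satisfies
\[
\max_x\|P(x)\|\le Ns^{-4D}\max_j\|P(x_j)\|.
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\log\max\{|\sin\pi t|,s\}$, which has variation $2\log(1/s)$. The $j$th Lagrange basis polynomial in the variable $e^{2\pi ix}$ has modulus
\[
\prod_{k\ne j}\frac{|\sin\pi(x-x_k)|}{|\sin\pi(x_j-x_k)|}\le\exp\Bigl(\sum_{k=1}^N\phi(x-x_k)-\sum_{k=1}^N\phi(x_j-x_k)\Bigr).
\]
By (T3), each sum is within $2D\log(1/s)$ of $N\int\phi$.
\end{proof}

\begin{prop}\label{p:LE}
$L(z)=\max\{0,\log\lambda_0\}$ for Lebesgue a.e.\ $z\in\Sigma$.
\end{prop}

\begin{proof}
Fix $\delta>0$. We show that almost no $z\in\Sigma$ has $L(z)>\max\{0,\log\lambda_0\}+\delta$.

\emph{Step 1: lowering the degree.} If $|e^{2\pi ix}|=t^{\pm1}$ with $t\ge1$, then $\|B(x)\|\le\lambda_0t+C$ for all $z\in\partial\bbD$. By Cauchy's estimate, the Fourier coefficients of $B_n$ of order $|k|\ge(1-3\kappa)n$ have norm at most
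\begin{equation}\label{e:tail}
\bigl((\lambda_0+C/t)\,t^{3\kappa}\bigr)^n\le(\lambda_0e^{\delta/2})^n,
\end{equation}
once we fix $t$ large and then $\kappa>0$ small.

Let $q$ run through the denominators of $\Phi$, and put $n=\lceil(q+1)/(1-2\kappa)\rceil$. Then $(1-3\kappa)n<q$ for large $q$. Let $\mathcal S_n$ consist of the four phases $s$ with $2s+(n-1)\Phi\in\bbZ$ or $2s+n\Phi\in\bbZ$. By Lemma~\ref{l:mean}, after passing to a subsequence, a.e.\ $z$ satisfies
\begin{equation}\label{e:sym}
\min_{s\in\mathcal S_n}\|B_n(s)\|=e^{(L+o(1))n}.
\end{equation}
Suppose that such a $z$ lies in $\Sigma$ and has $L>\max\{0,\log\lambda_0\}+\delta$.

\emph{Step 2: many small values.} At some phase $x$ there is a solution with $\|y_k\|\le\|y_0\|=1$ for all $k$. Indeed, by (T2) there are $z_l\to z$ with polynomially bounded solutions. Translate and normalize the $l$th solution at a point maximizing $e^{-|k|/l}\|y_k\|$, so that $\|y_k\|\le e^{|k|/l}\|y_0\|$, and take a subsequential limit.

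Choose $q$ consecutive integers $j\in[-(1-\kappa)n,-\kappa n]$ and put $x_j=x+j\Phi$. By Lemma~\ref{l:basic}(b) and (c),
\begin{equation}\label{e:small}
\|B_n\|\le e^{(L-\kappa\delta+o(1))n}\quad\text{at the $2q$ nodes }x_j,\ x_j^*.
\end{equation}

\emph{Step 3: separation.} By (T3), the nodes have discrepancy at most $4$, and each of the two families is $1/(2q)$-separated. Suppose that, for some $\gamma>0$ and infinitely many $n$, some $x_j$ is within $e^{-\gamma n}$ of some $x_{j'}^*$. Then the node $x_{\lfloor(j+j')/2\rfloor}$ is within $e^{-\gamma n}$ of a point $s\in\mathcal S_n$. Bernstein's inequality, \eqref{e:upper}, and \eqref{e:small} give
\[
\|B_n(s)\|\le e^{(L-\min\{\gamma,\kappa\delta\}+o(1))n},
\]
contrary to \eqref{e:sym}. So all mutual distances are at least $e^{-o(n)}$.

By \eqref{e:tail}, deleting the frequencies $|k|\ge q$ changes $B_n$ by at most $e^{(L-\delta/2+o(1))n}$. Apply Lemma~\ref{l:interp} to the truncated polynomial. We obtain $\max_x\|B_n\|\le e^{(L-\kappa\delta+o(1))n}$, which contradicts Lemma~\ref{l:basic}(a).
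\end{proof}

\section{Aubry--Andr\'e Duality}\label{s:dual}

The duality of \cite{CFO} takes a simple form in the variables \eqref{e:JU}. For $k,l\in\bbZ$, let
\[
(e_{k,l}\psi)_n=e^{2\pi il(x+(n-k/2)\Phi)}\psi_{n-k}.
\]
Then $u=e_{1,0}$, $v=e_{0,1}$, $e_{k,l}^*=e_{-k,-l}$, and $e_{k,l}e_{k',l'}=e^{i\pi\Phi(lk'-kl')}e_{k+k',l+l'}$. Consider the algebra of finite sums $X=\sum X_{k,l}e_{k,l}$ with $X_{k,l}\in\bbC^{2\times2}$, viewed as families of operators indexed by $x$. With $G=(1+i\sigma_1)/\sqrt2$, the map
\[
\mathcal D(X)=\sum GX_{k,l}G^*\,e_{-l,k}
\]
is an automorphism. It sends $(u,v,\sigma_1,\sigma_2,\sigma_3)$ to $(v,u^*,\sigma_1,-\sigma_3,\sigma_2)$. By \eqref{e:JU}, $\mathcal D(J_\lambda)=-U_\lambda$ and $\mathcal D(U_\lambda)=J_\lambda$. Writing $W^\sharp=J_{\lambda_2}U_{\lambda_1}$ for the walk with exchanged couplings, we get
\begin{equation}\label{e:dual}
\mathcal D(W^\sharp)=-W^{-1}.
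\end{equation}

The density of states $\nu=\frac12\int(\mu_0+\mu_1)\,dx$ has support $\Sigma$, and its $j$th moment is $\frac12\tr(W^j)_{0,0}$. Since $\mathcal D$ preserves $\tr X_{0,0}$,
\begin{equation}\label{e:dos}
\nu\text{ is the image of }\nu^\sharp\text{ under }z\mapsto-1/z.
\end{equation}
As $W_x$ is equivalent to its inverse, it follows that $\Sigma=-\Sigma$ when $\lambda_1=\lambda_2$.

\begin{lemma}\label{l:conj}
Suppose $2x\notin\bbZ+\Phi\bbZ$ and $W_x^\sharp\psi=-z^{-1}\psi$ with $0\ne\psi\in\ell^2$. Put $\Lambda=\operatorname{diag}(e^{2\pi ix},e^{-2\pi ix})$. There is $M\in L^2(\bbT,\bbC^{2\times2})$ such that, for a.e.\ $\xi$,
\begin{equation}\label{e:conj}
B_n(\xi)=\pi_n(\xi)\,M(\xi+n\Phi)\Lambda^nM(\xi)^{-1}.
\end{equation}
Moreover, $|\det M|$ is a nonzero constant and $\det M/\rho_0\in L^1(\bbT)$. If $\psi\in\ell^1$, then $M$ is continuous.
\end{lemma}

\begin{proof}
Put $\hat\psi(\xi)=\sum e^{2\pi in\xi}\psi_n$ and $\chi_n^\xi=e^{2\pi inx}G\hat\psi(\xi+n\Phi)$. The map $\psi\mapsto\chi^\xi$ intertwines $X$ at phase $x$ with $\mathcal D(X)$ at phase $\xi$, as one sees on $u$, $v$, and constant matrices. By \eqref{e:dual}, $W_\xi\chi^\xi=z\chi^\xi$ for a.e.\ $\xi$. Let $Y(\xi)$ be the vector $Y_0$ of this solution. Since $\chi^\xi_{n+1}=e^{2\pi ix}\chi_n^{\xi+\Phi}$,
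\[
B(\xi)Y(\xi)=\pi_1(\xi)e^{2\pi ix}Y(\xi+\Phi).
\]
The eigenvector $R\psi$ of $W^\sharp_{-x}$ gives a second function $Y'$, with $e^{-2\pi ix}$ in place of $e^{2\pi ix}$. The zero sets of $Y$ and $Y'$ are invariant under the rotation, and they are null because $\psi\ne0$.

Let $M=[Y,Y']$. Since $\det B=|\pi_1|^2$, the function $|\det M|$ is invariant, hence constant. If it vanished, then $Y'=\eta Y$ for a measurable $\eta\ne0$ with $\eta(\xi+\Phi)=e^{4\pi ix}\eta(\xi)$. Then $e^{4\pi ix}$ would be an eigenvalue of the rotation, contrary to the hypothesis on $x$. This proves \eqref{e:conj}.

Finally, $a_0=\zeta(\alpha_0b_0+\rho_0a_1)$ gives $\det M=\zeta\rho_0(a_1b_0'-a_1'b_0)$, and the entries of both solutions are $L^2$ functions of $\xi$. They are continuous if $\psi\in\ell^1$.
\end{proof}

\section{Continuous Spectrum}\label{s:cont}

\subsection{Generic frequencies}

\begin{prop}\label{p:noac}
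If $\lambda_1<\lambda_2$ and $\Phi$ is irrational, then no $W_x$ has absolutely continuous spectrum.
\end{prop}

\begin{proof}
Iterating \eqref{e:defect} on the circle gives $1-|f_0|^2\le|\pi_n|^2/|h_n|^2$. Since $L\ge\log\lambda_0>0$, the right side tends to zero in measure, by \eqref{e:upper} and Lemma~\ref{l:mean}. Thus $|f_0|=1$ a.e.\ on $\partial\bbD$, for every $x$. By translation, \eqref{e:schur}, and \eqref{e:fg}, the same holds for all $f_m$ and $g_m$. So \eqref{e:poisson} has boundary value zero a.e.
\end{proof}

Eigenvalues are excluded by a Baire argument of the kind introduced in \cite{Si95}.

\begin{prop}\label{p:baire}
For a dense $G_\delta$ set of $\Phi$, no $W_x$ has an eigenvalue.
\end{prop}

\begin{proof}
Let $E_N$ be the set of $\Phi$ for which some $W_x$ has an eigenvector with $\|\psi\|\le1$ whose component at position $n=0$ has norm at least $1/N$. By weak compactness, $E_N$ is closed. Any eigenvector can be translated, so it suffices to show that $E_N$ has empty interior.

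Otherwise there are a reduced fraction $p/q$ with $q$ odd and frequencies $\Phi_k\in E_N\setminus\{p/q\}$ tending to it. Along a subsequence, the phases $x_k$, eigenvalues $z_k$, and eigenvectors $\psi^k$ converge, the last weakly, to $x_0$, $z_0$, and $\psi\ne0$. Then $W^0\psi=z_0\psi$, where $W^0$ is the periodic walk with parameters $p/q$ and $x_0$. If no $\rho_m$ of $W^0$ vanishes, this eigenspace is finite-dimensional and invariant under a translation, which is impossible in $\ell^2$. This finishes the proof when $\lambda_2<1$.

It remains to treat $\lambda_2=1$ with some $\rho_m=0$. After a translation, $2x_0\in\bbZ$. Since $q$ is odd, $\rho_{2n}=0$ exactly when $q$ divides $n$. So $W^0$ is the direct sum of the translates of one block on the sites $1,\dots,2q$. By \eqref{e:block} and \eqref{e:T}, an eigenvector of this block is determined by its value at either end. Hence the $z_0$-eigenspace of the block is spanned by one unit vector $e$, which is nonzero at both ends. We have $\psi=\sum c_je_j$, where $e_j$ is $e$ translated by $jq$ positions and $0\ne c\in\ell^2$. The reflection of the block about its midpoint commutes with $W^0$ and anticommutes with $\sigma_2$. Therefore $\langle e,\sigma_2e\rangle=0$.

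Put $s_k=x_k-x_0$ and $t_k=\Phi_k-p/q$, and write $z_k=z_0e^{-2\pi i\tau_k}$ with $\tau_k\to0$. By \eqref{e:JU}, the $k$th walk is $W^0\exp(-2\pi i(s_k+t_kn)\sigma_2)$, where $n$ is the position operator. Pair its eigenvalue equation with $e_j$, divide by $|s_k|+|t_k|+|\tau_k|$, and pass to a subsequential limit. This gives real $(s,t,\tau)\ne0$ with
\[
\langle e_j,((s+tn)\sigma_2-\tau)\psi\rangle=0\quad\text{for all }j.
\]
The diagonal entry $\langle e_j,(s+tn)\sigma_2e_j\rangle=t\langle e,n\sigma_2e\rangle$ is real and independent of $j$. The entry between $e_{j-1}$ and $e_j$ is a fixed nonzero multiple of $s+tqj$, and there are no other entries. After multiplying each $c_j$ by a phase and renaming the real triple $(s,t,\tau)\ne0$, we arrive at
\[
(s+t(j+1))c_{j+1}+(s+tj)c_{j-1}=\tau c_j.
\]
So $\hat c(y)=\sum c_je^{ijy}\in L^2$ satisfies, in the sense of distributions,
\[
2it\cos y\,\hat c\,'=(2s\cos y+te^{iy}-\tau)\,\hat c.
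\]
If $t=0$, then $\hat c=0$ a.e. If $t\ne0$, the equation shows that $|\hat c|^2\cos y$ is constant between consecutive zeros of the cosine. Since $1/\cos y$ is not integrable there, again $\hat c=0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(c)}]
Remove the rationals from the set in Proposition~\ref{p:baire} and apply Proposition~\ref{p:noac}.
\end{proof}

\subsection{The critical line}

For $\lambda<1$ the following proof uses Avila's argument \cite{Av08}, as \cite{CFO} does. For $\lambda=1$ it uses an idea of Jitomirskaya \cite{J21}.

\begin{prop}\label{p:noeig}
If $\lambda_1=\lambda_2=\lambda$ and $2x\notin\bbZ+\Phi\bbZ$, then $W_x$ has no eigenvalues.
\end{prop}

\begin{proof}
Here $W^\sharp=W$, so an eigenvector produces $M$ as in Lemma~\ref{l:conj}. If $\lambda=1$, the lemma says that $1/|\rho_0|=1/|\sin2\pi\xi|$ is integrable, which is false.

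Let $\lambda<1$, and let $n$ run through the denominators of $\Phi$. By (T3), $\pi_n$ is uniformly bounded. By \eqref{e:conj},
\[
\tr B_n-\pi_n\tr\Lambda^n=\pi_n\tr\bigl[(M(\cdot+n\Phi)-M)\Lambda^nM^{-1}\bigr].
\]
The right side tends to zero in $L^1$, because $M^{-1}\in L^2$ and $M(\cdot+n\Phi)\to M$ in $L^2$. Now take the $n$th Fourier coefficient of the left side. That of $\tr B_n$ has modulus $|\tr B_\infty^n|$, which tends to $1$ by \eqref{e:top}. That of $\pi_n$ has modulus $(\lambda/(1+\lambda'))^n$, which tends to $0$. This is a contradiction.
\end{proof}

\section{Zero-Measure Cantor Spectrum}\label{s:zero}

Throughout this section $\lambda_1=\lambda_2=\lambda$. For $0<\beta<\pi$, the map
\[
H_\beta(w)=ie^{-i\beta}\,\frac{1+e^{i\beta}w}{1+e^{-i\beta}w}
\]
takes $\bbD$ onto the right half-plane, where we use $\arg\in(-\frac\pi2,\frac\pi2)$. With $\alpha=\cos\beta$, direct substitution gives
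\begin{equation}\label{e:H}
H_\beta\Bigl(-\frac{\alpha+\bar w}{1+\alpha\bar w}\Bigr)=\overline{H_\beta(w)}.
\end{equation}

\subsection{An identity at the symmetric phases}

Let $\lambda<1$ and $c\in\{0,-1\}$. Put $x_0=0$ and $x_{-1}=\Phi/2$. At phase $x_c$, the coefficients are symmetric about the block $\Theta_c$, and $\alpha_c=\cos\beta_c$ with $\beta_0=\arccos\lambda$ and $\beta_{-1}=\arccos\lambda'$. Define
\[
F_c(z)=H_{\beta_c}\bigl(zf_{c+1}(x_c,z)\bigr).
\]

\begin{prop}\label{p:identity}
For all $z\in\bbD$,
\[
\arg F_0(z)+\arg F_0(-z)+\arg F_{-1}(z)+\arg F_{-1}(-z)=\pi.
\]
\end{prop}

\begin{proof}
Let $V=UJ=W^*$, and let $R_c\delta_m=\delta_{2c+1-m}$. For $X$ in the algebra of Section~\ref{s:dual}, evaluated at phase $x_c$, define the finite sum $\mathcal T_c(X)=\sum_m\langle\delta_m,XR_c\delta_m\rangle$. We compute $\mathcal T_c(V^j)$ in two ways.

\emph{By restriction to a half-line.} At phase $x_c$, the reflection $R_c$ anticommutes with $J$ and $U$, so $V$ preserves its two eigenspaces. Identify each eigenspace with $\ell^2(\{m\ge c+1\})$ by restriction, and call the two parts $V_\pm$. Then $\mathcal T_c(V^j)=\tr(V_+^j-V_-^j)$.

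Let $K,K^\circ$ be as in \eqref{e:f} with $m=c+1$, and let $P$ be the projection onto $\delta_{c+1}$. On vectors of parity $\epsilon=\pm1$, the factor of $V$ containing $\Theta_c$ acts as $K^\circ+(\epsilon\bar\rho_c-\alpha_c)P$, and the other factor acts as $K$. For $c=0$, this factor is $U$, which acts after $J$ has reversed the parity, and $\bar\rho_0=i\sin\beta_0$. For $c=-1$, it is $J$, which acts first, and $\bar\rho_{-1}=-i\sin\beta_{-1}$. In both cases, $V_\pm$ is a product of $K$ and $K^\circ-e^{\pm i\beta_c}P$.

Let $V_\circ$ be the same product without the term in $P$. The rank-one determinant formula and \eqref{e:f} give
\[
\det\bigl[(1-zV_\pm)(1-zV_\circ)^{-1}\bigr]=1+e^{\pm i\beta_c}w,\qquad w=zf_{c+1}(x_c,z).
\]
Taking the logarithm of the ratio of these two determinants,
\begin{equation}\label{e:log}
-\sum_{j\ge1}\frac{\mathcal T_c(V^j)}{j}z^j=\log\frac{F_c(z)}{F_c(0)}=2i\sum_{k\ge1}\frac{(-1)^{k-1}\sin k\beta_c}{k}\,w^k.
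\end{equation}
Since $w$ has real Taylor coefficients, $\mathcal T_c(V^j)$ is \emph{purely imaginary}.

\emph{By duality.} From the definition of $e_{k,l}$, the number $\mathcal T_0(Ae_{k,l})$ equals $\tr(\sigma_1A)$ for even $k$ and $0$ for odd $k$. For $\mathcal T_{-1}$ the parities are exchanged. Hence
\[
\mathcal T(X):=\mathcal T_0(X)+\mathcal T_{-1}(X)=\sum_{k,l}\tr(\sigma_1X_{k,l}).
\]
This functional satisfies $\mathcal T(X^*)=\overline{\mathcal T(X)}$. It is invariant under $\mathcal D$, because $G$ commutes with $\sigma_1$. By \eqref{e:dual}, $\mathcal D(V)=-V^*$, so $\mathcal T(V^j)$ is \emph{real} for even $j$.

Thus $\mathcal T(V^j)=0$ for even $j$. By \eqref{e:log}, the even part of $\log F_0+\log F_{-1}$ is constant. At $z=0$, the sum in the statement is $2(\frac\pi2-\beta_0)+2(\frac\pi2-\beta_{-1})$. This equals $\pi$, since $\beta_0+\beta_{-1}=\frac\pi2$.
\end{proof}

\subsection{Kotani's argument}

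The next lemma is Kotani's theorem \cite{Ko84}; see \cite[Section~10.11]{OPUC}. We give a short proof that allows $\rho_0$ to vanish. For quantities with $X_{m+2}(x)=X_m(x+\Phi)$, write $\bbE X_m=\int(X_0+X_1)\,dx$. Note that $\bbE X_{m+1}=\bbE X_m$.

\begin{lemma}\label{l:kotani}
For a.e.\ $z\in\partial\bbD$ with $L(z)=0$, we have $\bbE(1-|f_m|^2)^{-1}<\infty$, and $zg_m=\bar f_m$ for a.e.\ $x$ and all $m$.
\end{lemma}

\begin{proof}
For $|z|=r<1$, put
\[
\gamma(z)=\bbE\log|1+\alpha_mzf_{m+1}|-\bbE\log|\rho_m|=\frac1n\int\log|h_n|\,dx.
\]
By \eqref{e:h} and Fatou's lemma, $\limsup_{r\uparrow1}\gamma(rz_0)\le L(z_0)$ for $z_0\in\partial\bbD$. By \eqref{e:defect},
\begin{equation}\label{e:k1}
2\gamma=\bbE\log\frac{1-r^2|f_m|^2}{1-|f_m|^2}=\bbE\sum_{k\ge1}\frac{r^{-k}-r^k}{k}|\zeta f_m|^{2k}\ge2\log\frac1r\;\bbE\sum_{k\ge1}|\zeta f_m|^{2k}.
\end{equation}
By \eqref{e:fg}, the same holds with $g_m$ in place of $f_m$.

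Next let $w_m=zf_m$, and let a dot denote $z\partial_z$. The recursions \eqref{e:schur} give
\begin{gather*}
\dot w_m=w_m+\frac{z|\rho_m|^2\dot w_{m+1}}{(1+\alpha_mw_{m+1})^2},\qquad
g_{m+1}+\alpha_m=\frac{|\rho_m|^2zg_m}{1-\alpha_mzg_m},\\
(1-w_mg_m)(1+\alpha_mw_{m+1})=(1-\alpha_mzg_m)(1-w_{m+1}g_{m+1}).
\end{gather*}
Combining them, we find that $X_m=g_m\dot w_m/(1-w_mg_m)$ satisfies
\[
X_m-X_{m+1}=\frac{w_mg_m}{1-w_mg_m}+\frac{\alpha_m\dot w_{m+1}}{1+\alpha_mw_{m+1}}.
\]
Applying $\bbE$ and taking real parts,
\begin{equation}\label{e:k2}
r\partial_r\gamma=-\Re\,\bbE\sum_{k\ge1}(zf_mg_m)^k.
\end{equation}
Together, \eqref{e:k1} and \eqref{e:k2} yield
\begin{equation}\label{e:k3}
\bbE\sum_{k\ge1}\bigl|(\zeta f_m)^k-\overline{(\zeta g_m)}{}^{\,k}\bigr|^2\le\frac{2\gamma}{\log(1/r)}+2r\partial_r\gamma.
\end{equation}

By \eqref{e:k2}, the harmonic function $r\partial_r\gamma$ is bounded above, so it has a finite limit along a.e.\ radius. If such a radius ends at a zero of $L$, then $\gamma\to0$ along it. By l'H\^opital's rule, $\gamma/\log(1/r)$ then converges, and the right side of \eqref{e:k3} tends to zero. Fatou's lemma in \eqref{e:k1} and \eqref{e:k3} gives the two claims.
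\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(d), (e)}]
Since $\lambda_0=1$, Proposition~\ref{p:LE} shows that Lemma~\ref{l:kotani} applies to a.e.\ $z\in\Sigma$.

Suppose $\lambda=1$. At any such $z$, \eqref{e:defect} gives $(1-|f_0|^2)(1-|f_1|^2)\le4|\rho_0|^2$, and so
\[
\frac1{|\sin2\pi x|}\le\frac1{1-|f_0|^2}+\frac1{1-|f_1|^2}.
\]
The right side is integrable in $x$ and the left side is not. Hence $|\Sigma|=0$.

Suppose $\lambda<1$. For $c\in\{0,-1\}$ and any $x$, write $\alpha_c(x)=\cos\beta$ and put
\[
A_c(x,z)=\arg H_\beta(zf_{c+1})+\arg H_\beta(-zg_c).
\]
This function is harmonic in $z\in\bbD$, bounded by $\pi$, and jointly continuous. So the Fourier coefficients of its boundary values are continuous in $x$, and the boundary values are weak-$*$ continuous in $x$. In particular,
\[
x\longmapsto\int_\Sigma A_c(x,z)\,|dz|
\]
is continuous. By Lemma~\ref{l:kotani}, \eqref{e:schur}, and \eqref{e:H}, it vanishes for a.e.\ $x$, and hence for every $x$. (This passage to every phase is also Kotani's idea \cite{Ko89}.)

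At $x=x_c$, \eqref{e:fg} gives $-g_c=f_{c+1}$, so $A_c=2\arg F_c$. Thus $\int_\Sigma\arg F_c\,|dz|=0$ for both values of $c$. Integrating Proposition~\ref{p:identity} over $\Sigma=-\Sigma$ gives $\pi|\Sigma|=0$.

An isolated point of $\Sigma$ would be an eigenvalue at every phase, which Proposition~\ref{p:noeig} forbids. This proves (d). Part (e) follows from (d) and Proposition~\ref{p:noeig}, since $2x=2\theta-\frac12$.
\end{proof}

\section{Localization and Its Dual Consequence}\label{s:loc}

Write $\|\cdot\|_\bbT$ for the distance to $\bbZ$. For a.e.\ $\Phi$ and a.e.\ $x$, there is $c>0$ such that
\begin{equation}\label{e:dio}
\|j\Phi\|_\bbT\ge cj^{-2}\quad(j\ne0),\qquad\|2x+j\Phi\|_\bbT\ge c(1+|j|)^{-2}\quad(j\in\bbZ).
\end{equation}

\begin{prop}\label{p:loc}
If $\lambda_1<\lambda_2$ and \eqref{e:dio} holds, then $W_x$ is pure point with exponentially decaying eigenfunctions.
\end{prop}

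\begin{proof}
By \eqref{e:dio}, no $\rho_m$ vanishes. By (T2), it suffices to show that every nonzero polynomially bounded solution with $|z|=1$ decays exponentially. For such a solution $y_0\ne0$, and $L\ge\log\lambda_0>0$.

Suppose $\|y_k\|\ge e^{-L|k|/10}$ for arbitrarily large $n=|k|$. Put $I=\bbZ\cap[-4n/5,-n/5]$, and take the nodes $x_j=x+j\Phi$ and $x_j^*$ for $j\in I\cup(I+k)$. There are $4|I|>2n$ of them. Apply Lemma~\ref{l:basic}(c) at the points $0$ and $k$ with $d=n/5$, and then Lemma~\ref{l:basic}(b). At every node,
\[
\|B_n\|\le e^{(9L/10+o(1))n}.
\]

By \eqref{e:dio}, the nodes are at least $c'n^{-2}$ apart. Also by \eqref{e:dio}, the largest denominator $q\le\sqrt n$ satisfies $q\ge c'n^{1/4}$. Cutting the four orbit segments into pieces of length $q$, we see from (T3) that the discrepancy is $O(n/q+q)=O(n^{3/4})$. Lemma~\ref{l:interp} now gives $\max_x\|B_n\|\le e^{(9L/10+o(1))n}$, contrary to Lemma~\ref{l:basic}(a).
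\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(a), (b)}]
Part (b) follows from Proposition~\ref{p:loc} and part (f). For (a), part (g) lets us assume $0<\lambda_2<\lambda_1$. Then the $|\rho_m|$ are bounded below. Let $\Phi$ satisfy the first condition in \eqref{e:dio}, and consider the Borel set
\[
\mathcal B=\Bigl\{z\in\partial\bbD:\sup_{n,x}\|B_n(x)\|/|\pi_n(x)|<\infty\Bigr\}.
\]
For a.e.\ $x$, Proposition~\ref{p:loc} applies to $W_x^\sharp$. By Lemma~\ref{l:conj} with continuous $M$, the map $z\mapsto-1/z$ takes all its eigenvalues into $\mathcal B$. By \eqref{e:dos}, $\nu(\mathcal B)=1$. Hence, for a.e.\ $x$, every $\mu_m$ is carried by $\mathcal B$.

It remains to show that $\mu_m$ has no singular part on $\mathcal B$; compare \cite{Si96}. Fix $z\in\mathcal B$. All products of consecutive matrices $T(\alpha_k)/\rho_k$ are uniformly bounded. Replacing $z$ by $rz$ changes each factor by $O(1-r)$, so products of length at most $(1-r)^{-1}$ remain uniformly bounded as $r\uparrow1$. So do their inverses, since the determinants have modulus one.

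Therefore the $\ell^2$ solution at $rz$ with $b_m=1$ satisfies $\|Y_k\|\ge c$ for $0\le k-m\le(1-r)^{-1}$, with $c>0$ independent of $r$. By \eqref{e:flux}, $|b_k|\ge|a_k|$ for all $k\ge m$, and then
\[
1-r|f_m(x,rz)|^2\ge(1-r)\sum_{k\ge m}|b_k|^2\ge c^2/2.
\]
Thus the Poisson integral \eqref{e:poisson} stays bounded along the radius ending at $z$. The singular part of $\mu_m$ is carried by the points at which this integral tends radially to infinity, so it gives no mass to $\mathcal B$.
\end{proof}

\end{document}
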